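\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\BF{{\mathbb{F}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\CL{{\mathcal{L}}}
\def\CV{{\mathcal{V}}}
\def\fm{{\mathfrak{m}}}
\def\oq{{\overline{q}}}
\def\bk{{\mathbf{k}}}
\def\ph{\varphi}
\def\UU{{U_{q,\oq}(\ddot{\mathfrak{gl}}_n)}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Quantum toroidal and shuffle algebras via the linear quiver]{Quantum toroidal and shuffle algebras\\ via the linear quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\cb{t}'s theorem identifying $\UU$ with the double shuffle algebra of the cyclic quiver. The statement is local on the torus of shuffle variables, and near any point of this torus the cyclic quiver can be replaced by the linear one. For the linear quiver, one count of dimensions gives both injectivity and surjectivity.
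\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $n \geq 2$. The quantum toroidal algebra $\UU$ is a Drinfeld double, built from an algebra $U^+$ with generators $x_{i,d}$ and with quadratic and cubic relations. The shuffle algebra $\CA^+$ of Feigin and Odesskii (\cite{FO}) is a space of symmetric rational functions cut out by wheel conditions, and it also has a double $\CA$. Sending $x_{i,d}$ to the $d$-th power of a variable gives, as in the work of Enriquez (\cite{E1}), a homomorphism:
$$
\Upsilon^+ : U^+ \longrightarrow \CA^+
$$
Feigin's conjecture that this map is bijective was settled by Negu\cb{t} (\cite{N}), in the following form.

\begin{theorem}
\label{thm:iso}
The bialgebras $\UU$ and $\CA$ are isomorphic.
\end{theorem}

\noindent In \cite{N}, surjectivity comes from factoring $\CA^+$ into slope subalgebras and identifying these with tensor products of quantum affine algebras. Injectivity comes from a faithful representation due to Bershtein and Tsymbaliuk (\cite{BT}). A second method, which applies to many more quivers, was developed in \cite{Wheel, NSS, Arbitrary, Reduced} (see \cite{NT} for a recent account). It shows that a pairing defined by contour integrals is perfect. This requires the combinatorics of loop words, as well as an analysis of iterated residues that matches wheel conditions with relations. \\

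\noindent Our proof that $\Upsilon^+$ is bijective uses no coproduct, pairing, representation or imaginary root. It rests on the observation that, in each degree, $\Upsilon^+$ is a map of finitely generated modules over symmetric Laurent polynomials, so it can be studied one point at a time. Given a point, we lift the colors of the variables from $\BZ/n\BZ$ to $\BZ$, in such a way that the factor $\zeta$ in the shuffle product becomes:
$$
\zeta = \Big( \text{its analogue for the linear quiver} \Big) \cdot \Big( \text{a unit at the given point} \Big)
$$
The unit can be absorbed into the generators, so it suffices to treat the linear quiver. There we pass to polynomial versions $U^\circ$, $\CA^\circ$ of the two algebras, and prove in each bidegree that:
\begin{equation}
\label{eqn:count}
\dim U^\circ \leq \nu, \qquad \dim \CA^\circ \leq \nu, \qquad \rank \left( U^\circ \rightarrow \CA^\circ \right) \geq \nu
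\end{equation}
where $\nu$ counts certain partitions. The only outside results used are basic commutative algebra, including Krull's intersection theorem, and the fact that ordered monomials span an enveloping algebra. \\

\noindent The result for the linear quiver is known. The closest treatment is that of Tsymbaliuk (\cite{T}), and we give a complete proof here. The specialization maps behind the second bound in \eqref{eqn:count} come from \cite{FS, FHHSY, N, T}, and the passage to $q=1$ behind the other two follows an idea of Enriquez (\cite{E2}). The local nature of wheel conditions was pointed out in \cite{Arbitrary}. Comparing loop algebras by twisting their generators with units is the method of \cite{GTL}, which was applied in \cite{BT} to cyclic quivers of different lengths. Hernandez (\cite{H}) related the linear and cyclic quivers at the level of characters; see also \cite{NW} for folding of shuffle algebras. To our knowledge, the deduction of Theorem \ref{thm:iso} from the linear quiver is new. \\

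\noindent Two comments on the statement are in order. First, for $n=2$ the Serre relation printed in \cite{N} does not hold in the shuffle algebra. It must be replaced by the cubic relations of \cite{FJMM}, as we explain in Remark \ref{rem:two}. Second, the coproducts and pairings that define the two doubles are needed to state the theorem, so we take them as part of the definitions. We use only their values on generators. The factorization of the $R$-matrix, which is a further result of \cite{N}, is not treated here.

\section{Quantum Algebras}

\subsection{}\label{sub:colors}

We work over a field $\BF \supset \BQ(q,\oq)$, where $q$ and $\oq$ are indeterminates. Every variable $z$ has a \underline{color} $\col z \in \BZ$. A variable $z$ of color $i$ may be traded for the variable $z\oq^{-2m}$ of color $i+mn$, for any $m \in \BZ$, and we call this \underline{recoloring}. Let:
$$
\theta(x) = \frac {xq - q^{-1}}{x-1}, \qquad \qquad \zeta^\infty_{ij}(x) = \begin{cases} \theta(x) & \text{if } j = i \\ \theta(x)^{-1} & \text{if } j = i+1 \\ 1 & \text{otherwise} \end{cases}
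$$
for $i,j \in \BZ$, and define:
\begin{equation}
\label{eqn:zeta}
\zeta_{ij}(x) = \zeta^\infty_{ij}(x) \gamma_{ij}(x), \qquad \text{where} \qquad \gamma_{ij}(x) = \prod_{m \neq 0} \zeta^\infty_{i-mn,j}(x\oq^{2m})
\end{equation}
For variables $z,w$ of colors $i,j$ we abbreviate $\zeta_{ij}(z/w)$ to $\zeta(z/w)$, and likewise for $\zeta^\infty$ and $\gamma$. The function $\zeta(z/w)$ is the one used in \cite{N}, and it is unaffected by recoloring. Note that:
\begin{equation}
\label{eqn:divisor}
\text{the zeroes and poles of } \gamma_{ij} \text{ in } \BF^\times \text{ lie in } Z = \left\{ q^{2s} \oq^{2m} \ \big| \ s,m \in \BZ, \ m \neq 0 \right\}
\end{equation}
We also allow $n = \infty$, which is the case of the \underline{linear quiver}. Then there is no recoloring, and $\gamma = 1$. Degree vectors $\bk = (k_i)$ are finitely supported tuples of non-negative integers, indexed by $\{1,\dots,n\}$ if $n$ is finite and by $\BZ$ if $n = \infty$.

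\subsection{}\label{sub:half}

The algebra $U^+$ is generated by the coefficients of the currents:
$$
x_i(z) = \sum_{d \in \BZ} x_{i,d} z^{-d} \qquad (i \in \BZ)
$$
where $x_{i+n}(z) = x_i(z\oq^2)$ if $n$ is finite. Let $z,z'$ have color $i$ and let $w$ have color $j$. The relations are:
\begin{equation}
\label{eqn:quad}
\zeta(w/z) \, x_i(z) x_j(w) - \zeta(z/w) \, x_j(w) x_i(z) = 0
\end{equation}
for all $i,j$, and the Serre relation:
\begin{multline}
\label{eqn:serre}
\frac {x_j(w) x_i(z) x_i(z')}{\gamma(w/z) \gamma(w/z')} - (q+q^{-1}) \frac {x_i(z) x_j(w) x_i(z')}{\gamma(z/w) \gamma(w/z')} \\ + \frac {x_i(z) x_i(z') x_j(w)}{\gamma(z/w) \gamma(z'/w)} + \Big( z \leftrightarrow z' \Big) = 0
\end{multline}
for $j = i \pm 1$. Before expanding a relation in powers of the variables, one rescales it so that the functions multiplying the products of currents are Laurent polynomials with no common factor. We give $x_{i,d}$ the bidegree $(\bk,d)$, where $\bk$ is the $i$-th unit vector.

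\begin{remark}
\label{rem:two}
If $n \geq 3$, then every $\gamma$ in \eqref{eqn:serre} equals 1, and $U^+$ is exactly the algebra of \cite{N}. If $n=2$, then \eqref{eqn:serre} for $j = i \pm 1$ gives, after a change of notation, the two cubic relations of \cite[Lemma 2.1]{FJMM}.

The factors $\gamma$ are omitted in \cite{N} for $n=2$ as well, but then $\Upsilon^+$ does not exist. Indeed, one would have $x_{j,0}x_{i,0}^2 - (q+q^{-1}) x_{i,0}x_{j,0}x_{i,0} + x_{i,0}^2x_{j,0} = 0$. The corresponding combination of shuffle products \eqref{eqn:mult} tends to $(q+q^{-1})(q^{-2} - q - q^{-1} + q^2) \neq 0$ as the variable of color $j$ tends to $\infty$.
\end{remark}

\subsection{}\label{sub:double}

Let $n$ be finite. Put $U^- = (U^+)^{\text{op}}$, and write $x_i^\pm(z)$ for the currents of $U^\pm$. The algebras $U^\geq$ and $U^\leq$ are obtained from $U^+$ and $U^-$ by adjoining an invertible central element $c^\pm$ and the mutually commuting coefficients of series:
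$$
\psi_i^\pm(z) = \sum_{d \geq 0} \psi^\pm_{i,d} z^{\mp d}, \qquad \psi^\pm_{i+n}(z) = c^\pm \psi_i^\pm(z\oq^2), \qquad \psi_{i,0}^\pm \text{ invertible}
$$
subject to the following relation, expanded in powers of $w^{\mp 1}$:
\begin{equation}
\label{eqn:cartan}
\psi_j^\pm(w) x_i^\pm(z) = \zeta(z/w)^{\pm 1} \, x_i^\pm(z) \psi_j^\pm(w)
\end{equation}
These are topological bialgebras, in which $c^\pm$ and $\psi_i^\pm(z)$ are group-like and:
\begin{equation}
\label{eqn:cop}
\begin{aligned}
\Delta(x_i^+(z)) &= \ph_i^+(z) \otimes x_i^+(z) + x_i^+(z) \otimes 1 \\
\Delta(x_i^-(z)) &= 1 \otimes x_i^-(z) + x_i^-(z) \otimes \ph_i^-(z)
\end{aligned}
\end{equation}
with $\ph_i^\pm(z) = \psi_{i+1}^\pm(zq^2)/\psi_i^\pm(z)$. They are equipped with the bialgebra pairing determined by:
\begin{equation}
\label{eqn:pair}
\langle x^-_{i,a}, x^+_{j,b} \rangle = \frac {\delta_j^i \delta_{a+b}^0}{q^{-1}-q} \qquad (1 \leq i,j \leq n)
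\end{equation}
and by prescribed values on the Cartan generators $\psi^\pm_{i,d}$, $c^\pm$, which will play no role. The \underline{quantum toroidal algebra} $\UU$ is the Drinfeld double of $U^\leq$ and $U^\geq$, modulo $\psi^+_{i,0}\psi^-_{i,0} = c^+c^- = 1$.

\subsection{}\label{sub:poly}

Now let $n = \infty$, and work over $\BQ(q)$. Relation \eqref{eqn:quad} says that $x_i(z)$ and $x_j(w)$ commute if $|i-j|>1$, and that:
\begin{align*}
(zq^{-1} - wq) \, x_i(z) x_i(w) &= (zq - wq^{-1}) \, x_i(w) x_i(z) \\
(zq - wq^{-1}) \, x_i(z) x_{i+1}(w) &= (z-w) \, x_{i+1}(w) x_i(z)
\end{align*}
Let $U^\circ$ be the algebra with generators $x_{i,d}$ for $d \geq 0$, whose relations are the coefficients of non-positive powers of the variables in these identities and in \eqref{eqn:serre}. There is a natural homomorphism $U^\circ \rightarrow U^+$.

For $i<j$, the \underline{arc} $[i;j)$ is the set $\{i,\dots,j-1\}$, which we also regard as a degree vector. A \underline{partition} of $(\bk,d)$ is a multiset:
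\begin{equation}
\label{eqn:partition}
\lambda = \big\{ (\beta_1,d_1), \dots, (\beta_t,d_t) \big\}, \qquad \sum_s \beta_s = \bk, \quad \sum_s d_s = d
\end{equation}
where the $\beta_s$ are arcs and the $d_s$ are non-negative integers. Let $\nu(\bk,d)$ be the number of partitions of $(\bk,d)$. For $d \geq 0$, put:
\begin{equation}
\label{eqn:root}
E_{[i;j),d} = [x_{j-1,0},[\dots,[x_{i+1,0},x_{i,d}]\dots]]
\end{equation}
At $q=1$, the relations of $U^\circ$ present the enveloping algebra of the Lie algebra $L$ over $\BQ$ with generators $x_{i,d}$, $d \geq 0$, and relations:
\begin{align}
&[x_{i,a},x_{j,b}] = 0 && \text{if } |i-j| > 1 \label{eqn:lie1} \\
&[x_{i,a+1},x_{j,b}] = [x_{i,a},x_{j,b+1}] && \text{if } |i-j| \leq 1 \label{eqn:lie2} \\
&[x_{i,a},[x_{i,b},x_{j,c}]] + [x_{i,b},[x_{i,a},x_{j,c}]] = 0 && \text{if } |i-j| = 1 \label{eqn:lie3}
\end{align}
The following elementary fact is checked in the Appendix.

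\begin{lemma}
\label{lem:lie}
The elements \eqref{eqn:root} span $L$.
\end{lemma}

\begin{proposition}
\label{prop:upper u}
We have $\dim U^\circ_{\bk,d} \leq \nu(\bk,d)$.
\end{proposition}

\begin{proof}
The space $U^\circ_{\bk,d}$ is the cokernel of a finite matrix with entries in $\BQ[q^{\pm 1}]$, so its dimension does not decrease when we set $q=1$. By Lemma \ref{lem:lie}, the enveloping algebra of $L$ is spanned by ordered monomials in the elements \eqref{eqn:root}. There are $\nu(\bk,d)$ such monomials in bidegree $(\bk,d)$.
\end{proof}

\section{The Shuffle Algebra}

\subsection{}\label{sub:shuf}

Let $2 \leq n \leq \infty$. For a degree vector $\bk$, take variables $z_{i1},\dots,z_{ik_i}$ of each color $i$, and let $G$ be the group of their color-preserving permutations. Let $\CV_\bk$ be the space of $G$-invariant rational functions. The \underline{shuffle product} of $R \in \CV_{\bk'}$ and $R' \in \CV_{\bk''}$, where $\bk'+\bk'' = \bk$, is:
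\begin{equation}
\label{eqn:mult}
R * R' = \sum_{S \sqcup S'} R(S) R'(S') \prod_{z \in S, \, w \in S'} \zeta(z/w)
\end{equation}
The sum is over all splittings of the variables into sets $S,S'$ of degrees $\bk',\bk''$. This makes $\CV = \bigoplus_\bk \CV_\bk$ an associative algebra.

A \underline{wheel} is a locus of the form:
\begin{equation}
\label{eqn:wheel}
w = z, \qquad z' = zq^{\pm 2}
\end{equation}
where $z,z',w$ are three distinct variables whose colors, possibly after recoloring, are $i$, $i$, $i \mp 1$. The \underline{shuffle algebra} $\CA^+ = \bigoplus_\bk \CA_\bk \subset \CV$ consists of the functions:
\begin{equation}
\label{eqn:shuf}
R = \frac rD, \qquad D = \prod_i \prod_{a,b} (z_{ia}q - z_{i+1,b}q^{-1})
\end{equation}
where $r$ is a $G$-invariant Laurent polynomial that vanishes on all wheels. For finite $n$, the index $i$ runs over $\{1,\dots,n\}$ and $z_{n+1,b} = z_{1b}\oq^{-2}$. The second grading on $\CA^+$ is by homogeneous degree. The substance of Theorem \ref{thm:iso} is the following result.

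\begin{proposition}
\label{prop:main}
For $2 \leq n \leq \infty$, the assignment $x_{i,d} \mapsto z_{i1}^d$ defines an injective homomorphism $\Upsilon^+ : U^+ \rightarrow \CV$ whose image is $\CA^+$.
\end{proposition}

\subsection{}\label{sub:full}

Let $n$ be finite, and put $\CA^- = (\CA^+)^{\text{op}}$. The algebras $\CA^\geq$ and $\CA^\leq$ are obtained from $\CA^+$ and $\CA^-$ by adjoining the Cartan generators of Subsection \ref{sub:double}, subject to:
\begin{equation}
\label{eqn:cartan shuf}
\psi_j^\pm(w) * R = \Big[ R \prod_{i,a} \zeta(z_{ia}/w)^{\pm 1} \Big] * \psi_j^\pm(w), \qquad R \in \CA^\pm
\end{equation}
Their coproducts and bialgebra pairing are defined in \cite{N}, and have the following values on generators. On the Cartan generators they agree with those of $U^\geq$ and $U^\leq$. The coproduct of $z_{i1}^d \in \CA^\pm$ is given by the same formula \eqref{eqn:cop} as that of $x^\pm_{i,d}$. Finally:
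\begin{equation}
\label{eqn:pair shuf}
\langle z_{i1}^a, z_{j1}^b \rangle = (1-q^{-2}) \, \delta_j^i \delta_{a+b}^0
\end{equation}
The algebra $\CA$ is the Drinfeld double of $\CA^\leq$ and $\CA^\geq$, modulo $\psi^+_{i,0}\psi^-_{i,0} = c^+c^- = 1$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The relations of $U^\pm$ are homogeneous, so Proposition \ref{prop:main} gives isomorphisms $U^\pm \cong \CA^\pm$ with:
$$
x^+_{i,d} \mapsto \frac {z_{i1}^d}{q^{-1}-q}, \qquad \qquad x^-_{i,d} \mapsto \frac {z_{i1}^d}{1-q^{-2}}
$$
For functions of one variable, relation \eqref{eqn:cartan shuf} corresponds to \eqref{eqn:cartan}. If \eqref{eqn:cartan shuf} holds for $R$ and $R'$, then it holds for their product, because the factor $\prod \zeta(z_{ia}/w)^{\pm 1}$ is symmetric and multiplicative. Since functions of one variable generate $\CA^\pm$, we obtain bigraded isomorphisms $U^\geq \cong \CA^\geq$ and $U^\leq \cong \CA^\leq$ that fix the Cartan generators.

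These isomorphisms match the coproducts on generators, and hence everywhere. By \eqref{eqn:pair} and \eqref{eqn:pair shuf}, they also match the pairings on generators, and these values determine a bialgebra pairing. Therefore, they induce an isomorphism of the Drinfeld doubles, which preserves the relations $\psi^+_{i,0}\psi^-_{i,0} = c^+c^- = 1$.
\end{proof}

\subsection{}\label{sub:modules}

We now turn to Proposition \ref{prop:main}, starting with a reformulation. Fix $\bk$, rename the variables $z_1,\dots,z_N$, and let $P = \BF[z_1^{\pm 1},\dots,z_N^{\pm 1}]$. Consider the free $P$-module:
$$
M = \bigoplus_\sigma P \cdot [\sigma]
$$
where $\sigma = (\sigma_1,\dots,\sigma_N)$ runs over all orderings of $\{1,\dots,N\}$. The group $G$ acts on $M$, by permuting both the variables and the orderings. Send $f[\sigma]$ to the constant term of:
$$
f \cdot x_{\col z_{\sigma_1}}(z_{\sigma_1}) \cdots x_{\col z_{\sigma_N}}(z_{\sigma_N})
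$$
The $G$-orbits of orderings are free and correspond to sequences of colors. So this map identifies the coinvariants $M_G$ with the degree $\bk$ part of the free algebra on the $x_{i,d}$.

Each relation \eqref{eqn:quad} or \eqref{eqn:serre} is a combination of orderings $\tau$ of two or three variables, with coprime Laurent polynomial coefficients $c_\tau$. Take any two or three of our variables that have the required colors, possibly after recoloring. Arrange the other variables into two lists $\sigma'$ and $\sigma''$, and form:
\begin{equation}
\label{eqn:generators}
\sum_\tau c_\tau \, [\sigma' \tau \sigma''] \in M
\end{equation}
Let $J \subset M$ be the $P$-submodule generated by all elements \eqref{eqn:generators}. It is $G$-stable, and $U^+_\bk = (M/J)_G$.

Next, define the $P$-linear and $G$-equivariant map:
$$
\Phi : M \rightarrow \BF(z_1,\dots,z_N), \qquad [\sigma] \mapsto \zeta_\sigma = \prod_{a<b} \zeta(z_{\sigma_a}/z_{\sigma_b})
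$$
By \eqref{eqn:mult}, the homomorphism from the free algebra to $\CV$ with $x_{i,d} \mapsto z_{i1}^d$ is given by:
\begin{equation}
\label{eqn:upsilon}
f[\sigma] \mapsto \sum_{g \in G} g(f\zeta_\sigma)
\end{equation}
Let $\pi_{ab} \in P$ be the least common denominator of $\zeta(z_a/z_b)$ and $\zeta(z_b/z_a)$. Let $W \subset P$ be the ideal of all Laurent polynomials, symmetric or not, that vanish on all wheels. Put:
$$
Y = \Pi^{-1} W, \qquad \text{where} \qquad \Pi = \prod_{a<b} \pi_{ab}
$$
The next Lemma, which is the usual verification that $\Upsilon^+$ is well-defined, is proved in the Appendix.

\begin{lemma}
\label{lem:basic}
We have $Y^G = \CA_\bk$, $\Phi(M) \subset Y$ and $\Phi(J) = 0$.
\end{lemma}

\noindent Thus \eqref{eqn:upsilon} defines a $P^G$-linear map $\Upsilon^+ : U^+_\bk \rightarrow \CA_\bk$. In characteristic 0, taking $G$-invariants is exact, and summing over $G$ identifies coinvariants with invariants. Therefore, in degree $\bk$:
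\begin{equation}
\label{eqn:kc}
\Ker \Upsilon^+ \cong K^G, \qquad \operatorname{Coker} \Upsilon^+ \cong C^G
\end{equation}
where $K = (\Ker \Phi)/J$ and $C = Y/\Phi(M)$ are finitely generated $P$-modules. All of these constructions commute with extension of the ground field.

\subsection{}\label{sub:upper a}

In this Subsection and in Subsection \ref{sub:rank}, we take $n = \infty$ and work over $\BQ(q)$. For a set $S$ of variables, let $v_S(R)$ be the order of $R$ at $\xi = 0$ after the variables in $S$ are multiplied by $\xi$. Let $\CA^\circ \subset \CA^+$ be spanned by the homogeneous elements with $v_S(R) \geq 0$ for all $S$. Since $\theta$ is finite and non-zero at $0$ and $\infty$, we have $v_S(\theta(z/w)) = 0$ for all $S$. So \eqref{eqn:upsilon} shows that $\Upsilon^+$ induces a map $U^\circ \rightarrow \CA^\circ$.

To bound the size of $\CA^\circ$, we may restrict the colors to a finite interval. Totally order the arcs in this interval so that longer arcs are larger. For $\beta = [i;j)$, define:
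$$
\phi_\beta(R) = R \big|_{z_{i1} = \dots = z_{j-1,1} = y}
$$
where $y$ is a new variable, and set $\phi_\beta(R) = 0$ if one of these colors is missing. No factor of $D$ vanishes identically under this substitution. Let $\CA^{\leq \beta} \subset \CA^\circ$ be the joint kernel of the maps $\phi_{\beta'}$ with $\beta' > \beta$, and let $\CA^{<\beta}$ be the kernel of $\phi_\beta$ on $\CA^{\leq \beta}$.

\begin{lemma}
\label{lem:partial}
There are commuting operators $\partial_0,\partial_1,\dots$ on $\CA^{\leq \beta}$, with $\partial_e$ of bidegree $-(\beta,e)$, such that:
\begin{equation}
\label{eqn:partial}
\phi_\beta(R) = \rho(y) \sum_{e \geq 0} y^e \partial_e R, \qquad \rho(y) = \prod_{\col w = i-1} \frac 1{\theta(w/y)} \prod_{\col w = j} \frac 1{\theta(y/w)}
\end{equation}
Here and below, $w$ runs over the variables that were not specialized.
\end{lemma}

\begin{proof}
Write $R = r/D$, and let $D'$ be the denominator \eqref{eqn:shuf} in the variables $w$. Up to a constant, $\phi_\beta(D)$ equals:
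$$
y^{j-i-1} D' \prod_{i-1 \leq \col w \leq j-2} (wq - yq^{-1}) \prod_{i+1 \leq \col w \leq j} (yq - wq^{-1})
$$
Meanwhile, $\phi_\beta(r)$ vanishes at:
\begin{itemize}
\item $w = yq^{-2}$ if $i \leq \col w \leq j-2$, by the wheel conditions;
\item $w = yq^2$ if $i+1 \leq \col w \leq j-1$, by the wheel conditions;
\item $w = y$ if $\col w \in \{i-1,j\}$, since $R$ is killed by the maps of longer arcs.
\end{itemize}
The corresponding linear factors are pairwise coprime, so their product divides $\phi_\beta(r)$. Those from the first two bullets cancel against $\phi_\beta(D)$, and hence:
$$
\phi_\beta(R) = \rho(y) \cdot \frac {r'}{D'}
$$
for a Laurent polynomial $r'$ in $y$ and the $w$'s, which is symmetric in the $w$'s of each color. The Laurent polynomial $\phi_\beta(r)$ vanishes on the wheels in the $w$'s, and under the maps $\phi_{\beta'}$ with $\beta' > \beta$ applied to the $w$'s. The same holds for $r'$, because the factors we removed involve $y$ and remain non-zero under these substitutions.

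Let $S$ be a set of variables of $\phi_\beta(R)$. Form $S'$ by replacing $y$, if it lies in $S$, with all the variables that were specialized to it. Then $v_S(\phi_\beta(r)) \geq v_{S'}(r)$, while $v_S(\phi_\beta(D)) = v_{S'}(D)$ and $v_S(\rho) = 0$. Thus $v_S(r'/D') \geq 0$. Taking $S = \{y\}$ shows that $r'/D'$ is a polynomial in $y$. Taking $S \not\ni y$ then shows that its coefficients $\partial_e R$ lie in $\CA^{\leq \beta}$.

Finally, $\rho(y)$ involves no variable $w$ whose color is in $\beta$. So $\sum_{e,e'} y^e y'^{e'} \partial_{e'} \partial_e R$ is obtained by applying $\phi_\beta$ twice, with new variables $y$ and $y'$, and dividing by $\rho(y)\rho(y')$. The result is symmetric in $y$ and $y'$, and therefore the $\partial_e$ commute.
\end{proof}

\begin{proposition}
\label{prop:upper a}
We have $\dim \CA^\circ_{\bk,d} \leq \nu(\bk,d)$.
\end{proposition}

\begin{proof}
Let $F_m \subset \CA^{\leq \beta}$ be the subspace killed by all products of $m+1$ operators $\partial_e$. These subspaces exhaust $\CA^{\leq \beta}$, because each $\partial_e$ lowers the number of variables. By \eqref{eqn:partial}, we have $F_0 = \CA^{<\beta}$. Since the operators commute, the map:
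$$
F_m \longrightarrow \bigoplus_{e_1 \leq \dots \leq e_m} \CA^{<\beta}, \qquad R \mapsto \left( \partial_{e_1} \cdots \partial_{e_m} R \right)
$$
has kernel $F_{m-1}$ for $m \geq 1$. We conclude that:
$$
\dim \CA^{\leq \beta}_{\bk,d} \leq \sum_{m \geq 0} \ \sum_{0 \leq e_1 \leq \dots \leq e_m} \dim \CA^{<\beta}_{\bk - m\beta, \, d - e_1 - \dots - e_m}
$$
For an arc of length 1, the map $\phi_\beta$ only renames a variable. So for the smallest arc $\beta$, the space $\CA^{<\beta}$ consists of the scalars in bidegree $(0,0)$. By induction on $\beta$, the dimension of $\CA^{\leq \beta}_{\bk,d}$ is at most the number of partitions of $(\bk,d)$ whose arcs are all $\leq \beta$. Now take $\beta$ to be the largest arc.
\end{proof}

\subsection{}\label{sub:rank}

For a partition $\lambda$ as in \eqref{eqn:partition}, let $E_\lambda \in U^\circ$ be the product of the elements $E_{\beta_s,d_s}$, taken in any order.

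\begin{proposition}
\label{prop:lower}
The functions $\Upsilon^+(E_\lambda)$, where $\lambda$ runs over the partitions of $(\bk,d)$, are linearly independent.
\end{proposition}

\begin{proof}
Writing $z_a$ for the variable of color $a$, formulas \eqref{eqn:root} and \eqref{eqn:mult} give:
$$
\Upsilon^+(E_{[i;j),e}) = z_i^e \prod_{a=i}^{j-2} \left( 1 - \frac 1{\theta(z_a/z_{a+1})} \right) = z_i^e \prod_{a=i}^{j-2} \frac {(q-1)(z_a + z_{a+1}q^{-1})}{z_aq - z_{a+1}q^{-1}}
$$
Given $\lambda$ with $t$ parts, split the $N$ variables of degree $\bk$ into \underline{strings}, so that the $s$-th string has one variable of each color in $\beta_s$. Let $u_s$ be its variable of smallest color. A \underline{link} is a pair $(z,w)$ in the same string with $\col w = \col z + 1$, so there are $N-t$ links. Since $\zeta = 1$ at $q=1$, the function $(q-1)^{t-N} \Upsilon^+(E_\lambda)$ is regular at $q=1$, with value:
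\begin{equation}
\label{eqn:limit}
\overline{E}_\lambda = \sum_{g \in G} g \left( \prod_{s=1}^t u_s^{d_s} \prod_{\text{links } (z,w)} \frac {z+w}{z-w} \right)
\end{equation}
It is enough to prove that these values are linearly independent over $\BQ$.

Suppose that $\sum_\mu c_\mu \overline{E}_\mu = 0$, and choose $\lambda$ with $c_\lambda \neq 0$ and with as few parts as possible. Fix strings for $\lambda$, with set of links $\CL$. Multiply the relation by $\prod_{(z,w) \in \CL} \frac {z-w}{z+w}$, and set all the variables in the $s$-th string equal to $y_s$. Two variables of adjacent colors become equal only if they form a link in $\CL$. So each summand in \eqref{eqn:limit} has a finite value, and this value is 0 unless the links of the summand include $\CL$. By the choice of $\lambda$, the links of a surviving summand are exactly $\CL$.

Hence only partitions $\mu$ with the same arcs as $\lambda$ contribute. Each of them contributes $c_\mu$ times a non-empty sum of monomials $\prod_s y_s^{e_s}$ such that $\{(\beta_s,e_s)\} = \mu$. Such a monomial determines $\mu$, so $c_\lambda = 0$, a contradiction.
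\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $n = \infty$]
Propositions \ref{prop:upper u}, \ref{prop:upper a} and \ref{prop:lower} are the three bounds \eqref{eqn:count}, so $U^\circ \rightarrow \CA^\circ$ is bijective. The element $z_1 \cdots z_N \in P^G$ acts invertibly on $U^+_\bk$ and $\CA_\bk$, and commutes with $\Upsilon^+$. A large power of it moves any given element of $U^+_\bk$ into the image of $U^\circ$, and any given element of $\CA_\bk$ into $\CA^\circ$. Thus $\Upsilon^+ : U^+_\bk \rightarrow \CA_\bk$ is injective and surjective.
\end{proof}

\subsection{}\label{sub:local}

It remains to pass from the linear quiver to the cyclic one. We may assume that $\BF$ is algebraically closed. For a point $p \in (\BF^\times)^N$, let $G_p \subset G$ be its stabilizer, and let $H_p$ denote the localization of a $P$-module $H$ at $p$. We include a proof of the following standard fact in the Appendix.

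\begin{lemma}
\label{lem:local}
Let $H$ be a finitely generated $P$-module with a compatible action of $G$. Then $H^G = 0$ if and only if $(H_p)^{G_p} = 0$ for all $p$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main} for finite $n$]
Fix $\bk$ and a point $p = (p_1,\dots,p_N)$. By \eqref{eqn:kc} and Lemma \ref{lem:local}, we must show that $K_p$ and $C_p$ have no non-zero $G_p$-invariants.

Choose a representative in every coset of the subgroup of $\BF^\times$ generated by $q^2$ and $\oq^2$. Recoloring $z_a$ multiplies $p_a$ by any power of $\oq^2$ that we wish, and it changes none of the objects of Subsection \ref{sub:modules}. So we may arrange that each $p_a$ is a representative times a power of $q^2$. Then, with $Z$ as in \eqref{eqn:divisor}:
\begin{equation}
\label{eqn:good}
p_a/p_b \notin Z \qquad \text{for all } a,b
\end{equation}
Regard the recolored variables, with their colors in $\BZ$, as variables for the linear quiver. The ring $P$ and the module $M$ are the same as before. We mark the other objects attached to the linear quiver with a superscript $\infty$, and compare them as follows. \\

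\noindent \emph{Stabilizers.} The subgroup $G^\infty \subset G$ consists of the permutations that preserve the new colors. If $g \in G_p$ sends $z_a$ to a multiple of $z_b$, and their new colors differ by $mn$, then $p_a/p_b = \oq^{\pm 2m}$. By \eqref{eqn:good}, this forces $m=0$. Hence $G_p = G^\infty_p$. \\

\noindent \emph{Maps.} By \eqref{eqn:divisor} and \eqref{eqn:good}, every $\gamma(z_a/z_b)$ is a unit in $P_p$. So the formula:
$$
\Gamma [\sigma] = [\sigma] \prod_{a<b} \gamma(z_{\sigma_a}/z_{\sigma_b})^{-1}
$$
defines a $G_p$-equivariant automorphism of $M_p$. By \eqref{eqn:zeta}, we have $\Phi \circ \Gamma = \Phi^\infty$. \\

\noindent \emph{Relations.} Divide each term of \eqref{eqn:quad} or \eqref{eqn:serre} for the linear quiver by the product of the factors $\gamma$ attached to its ordering. The result is proportional to the same relation for the cyclic quiver. Thus $\Gamma$ sends each generator \eqref{eqn:generators} of $J^\infty$ to a rational function times a generator of $J$. This function lies in $P_p$, because $P_p$ is factorial and the latter generator has coprime coefficients. Hence $\Gamma(J^\infty_p) \subset J_p$. \\

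\noindent \emph{Wheels.} Every wheel for the linear quiver is a wheel for the cyclic quiver, so $W \subset W^\infty$. Moreover, $\Pi/\Pi^\infty$ is a unit in $P_p$, because the $\gamma(z_a/z_b)$ are. Hence $Y_p \subset Y^\infty_p$. \\

\noindent We conclude that $\Gamma$ maps $\Ker \Phi^\infty_p$ onto $\Ker \Phi_p$, and that $\Phi(M_p) = \Phi^\infty(M_p)$. Therefore, we obtain $G_p$-equivariant maps:
$$
K^\infty_p \twoheadrightarrow K_p \qquad \text{and} \qquad C_p \hookrightarrow C^\infty_p
$$
By the case $n = \infty$, together with \eqref{eqn:kc} and Lemma \ref{lem:local}, the modules $K_p^\infty$ and $C_p^\infty$ have no non-zero $G_p$-invariants. Since taking invariants is exact, neither do $K_p$ and $C_p$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lie}]
By \eqref{eqn:lie2}, the bracket $[x_{i,a},x_{i,b}]$ depends only on $a+b$. It is also antisymmetric, so it vanishes. The two summands of \eqref{eqn:lie3} are then equal, and therefore:
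\begin{equation}
\label{eqn:lie4}
[x_{i,a},x_{i,b}] = 0, \qquad [x_{i,a},[x_{i,b},x_{i \pm 1,c}]] = 0
\end{equation}
Consider any iterated bracket of generators of colors $j-1,\dots,i$, written in this order. It does not depend on the placement of the brackets, by \eqref{eqn:lie1} and the identity $[X,[X',X'']] = [[X,X'],X'']$ for commuting $X,X''$. By \eqref{eqn:lie2}, it then depends only on the sum $d$ of the second indices. So it equals $E_{[i;j),d}$.

It suffices to show that the span of these elements is stable under bracketing with any generator $x_{l,e}$. The bracket $[x_{l,e},E_{[i;j),d}]$ is $E_{[i;j+1),d+e}$ if $l = j$, it is $-E_{[i-1;j),d+e}$ if $l = i-1$, and it is 0 if $l<i-1$ or $l>j$.

We claim that it also vanishes for $i \leq l < j$. Write $E_{[i;j),d}$ so that its generators with colors in $\{l-1,l,l+1\}$ form a sub-bracket $B$. The other generators commute with $x_{l,e}$, so we only need $[x_{l,e},B] = 0$. If $B$ has one or two letters, this is \eqref{eqn:lie4}. Otherwise $B = [u,[x_{l,b},v]] = [[u,x_{l,b}],v]$, where $u$ and $v$ are generators of colors $l+1$ and $l-1$. Applying \eqref{eqn:lie4} to these two expressions gives:
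$$
[x_{l,e},B] = [[x_{l,e},u],[x_{l,b},v]] = -[[x_{l,b},u],[x_{l,e},v]]
$$
Taking $b=e=0$, we see that $[[x_{l,0},u],[x_{l,0},v]] = 0$ for all such $u,v$. For general $b$ and $e$, relation \eqref{eqn:lie2} moves these two indices onto $v$ and $u$, and so $[x_{l,e},B] = 0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Up to a unit we have $\Pi = VD$, where $V$ is the product of the Vandermonde determinants in the variables of each color. A function $f/(VD)$ with $f \in P$ is $G$-invariant if and only if $f = Vr$ with $r \in P^G$. Each wheel is irreducible and $V$ does not vanish identically on it, so $Vr \in W$ if and only if $r \in W$. This proves that $Y^G = \CA_\bk$.

Next, up to a unit, $\Pi\zeta_\sigma$ is the product of the Laurent polynomials $\omega_{ab} = \pi_{ab}\zeta(z_a/z_b)$ over all pairs such that $a$ precedes $b$ in $\sigma$. Note that $\omega_{ab}$ vanishes in each of the following cases:
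\begin{itemize}
\item $\col z_b = \col z_a$ and $z_b = z_aq^2$;
\item $\col z_b = \col z_a + 1$ and $z_b = z_a$;
\item $\col z_b = \col z_a - 1$ and $z_b = z_aq^{-2}$.
\end{itemize}
Draw an arrow $z_a \rightarrow z_b$ in these cases. On the wheel \eqref{eqn:wheel}, the arrows form a cycle, namely $z \rightarrow z' \rightarrow w \rightarrow z$ for the upper sign and $z' \rightarrow z \rightarrow w \rightarrow z'$ for the lower sign. In any ordering, some arrow of a cycle points forward. So $\Pi\zeta_\sigma$ vanishes on every wheel, which proves that $\Phi(M) \subset Y$.

Finally, $\zeta_{\sigma'\tau\sigma''}$ is $\zeta_\tau$ times a factor that does not depend on $\tau$. To prove that $\Phi$ kills \eqref{eqn:generators}, we therefore need $\sum_\tau c_\tau \zeta_\tau = 0$. This is obvious for \eqref{eqn:quad}. For \eqref{eqn:serre} with $j = i+1$, the factors $\gamma$ cancel, and we need:
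$$
\theta(z/z') \left( 1 - (q+q^{-1})s + ss' \right) + \Big( z \leftrightarrow z' \Big) = 0
$$
where $s = \theta(z/w)^{-1}$ and $s' = \theta(z'/w)^{-1}$. Since $\theta(x) + \theta(x^{-1}) = q+q^{-1}$, this amounts to:
$$
1 + ss' = \theta(z/z') s + \theta(z'/z) s'
$$
After multiplication by $(zq-wq^{-1})(z'q-wq^{-1})$, both sides become:
$$
(q^2+1)zz' - 2w(z+z') + (1+q^{-2})w^2
$$
The case $j = i-1$ is the same identity in the variables $1/z$, $1/z'$, $1/w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
An element of $H^G$ has $G_p$-invariant image in each $H_p$, and it is 0 if all these images are 0. This proves the ``if'' statement.

Conversely, assume that $H^G = 0$, and let $h \in (H_p)^{G_p}$. Multiplying $h$ by the product of the $G_p$-translates of a denominator, we may assume that $h$ comes from $H$. Let $\fm_p \subset P$ be the maximal ideal of $p$, and fix $s \geq 1$. By the Chinese remainder theorem, there is $f \in P$ with $f \equiv 1$ modulo $\fm_p^s$, and with $f \in \fm_{p'}^s$ for all other points $p'$ in the orbit of $p$. Then:
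$$
0 = \sum_{g \in G} g(fh) \equiv \sum_{g \in G_p} g(h) = |G_p| \cdot h \mod \fm_p^s H_p
$$
As this holds for all $s$, Krull's intersection theorem gives $h = 0$ in $H_p$.
\end{proof}

\end{document}
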